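\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathcal{C}}
\newcommand{\s}{\sigma}
\newcommand{\us}{\underline{\sigma}}

\begin{document}
\title{Cluster types of Schubert varieties in the Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cluster type of an open Schubert variety in the Grassmannian is the mutation class of a quiver drawn in a Young diagram. We study what this class remembers and which quivers it contains. We prove that it determines the link associated to the Young diagram. The same holds for the quiver of any positive braid containing a full twist. Such braids represent all plane curve singularities, and for their quivers we obtain one direction of a conjecture of Fomin, Pylyavskyy, Shustin and Thurston. We also prove that every acyclic quiver is a full subquiver of a seed of some $Gr_{4,n}$, whereas the quiver of the flag variety of type $D_4$ lies in no seed of any Grassmannian. The proofs use the curve configurations of Casals and Gao, and Demazure weaves.
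\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The goal of this paper is to study the cluster structures on Schubert varieties beyond finite type. Scott \cite{Scott} constructed the cluster structure on the Grassmannian. Serhiyenko, Sherman-Bennett and Williams \cite{SSW} extended it to open Schubert and skew Schubert varieties, and Galashin and Lam \cite{GL} to open positroid varieties. In \cite[Section 7.2]{SSW} the Schubert varieties of finite cluster type are listed, and all types $ADE$ appear. For the remaining Schubert varieties there are two basic questions.

\begin{question}\label{q}
(a) When do two Schubert varieties have the same cluster type? (b) Which quivers can be found inside their seeds?
\end{question}

The expected answer to (a) is topological. Fomin, Pylyavskyy, Shustin and Thurston \cite{FPST} conjectured that two real morsifications of plane curve singularities have mutation equivalent quivers if and only if the singularities have the same complex topological type, that is, the same link. Regarding (b), Fomin and Pylyavskyy \cite{FP} pointed out that we do not know which quivers appear in the seeds of Grassmannians. Fomin, Igusa and Lee \cite{FIL} showed that every quiver can be found by mutating quivers of plabic graphs, if non-reduced graphs are allowed. For Grassmannians this fails, because the existence of a green-to-red sequence passes to full subquivers \cite{Muller}.

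In this paper we prove that the cluster type of a Schubert variety determines its link. We then show that Grassmannians contain all acyclic quivers, and we find an obstruction of a new kind which excludes the flag varieties of types $D$ and $E$.

\subsection{Notation for quivers and braids}

We discard frozen vertices throughout, and write $Q\sim Q'$ for mutation equivalence. We say that $Q$ \emph{occurs in} $Q'$ if it is a full subquiver of a quiver mutation equivalent to $Q'$. This relation is transitive and depends only on the two mutation classes.

For a nonempty Young diagram $\mu$, the quiver $Q_\mu$ has one vertex in each box. Adjacent boxes are joined by arrows pointing up or left, and each $2\times 2$ square has an arrow from its northwest box to its southeast box. By \cite[Section 3]{SSW}, the cluster types of open Schubert and skew Schubert varieties are the classes of these quivers. The Grassmannian $Gr_{k,n}$ corresponds to the $(k-1)\times(n-k-1)$ rectangle.

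Let $\beta$ be a word in generators $\s_i$ indexed by the nodes of a simply-laced Dynkin diagram. A \emph{brick} in row $i$ is an interval $[p,q]$ whose ends are consecutive positions of $\s_i$ in $\beta$. The \emph{brick quiver} $Q(\beta)$ has the bricks as vertices. It has an arrow from each brick to its predecessor in the same row, and an arrow $[p,q]\to[p',q']$ whenever the two rows are adjacent and $p<p'<q<q'$. Braid moves on $\beta$ preserve its mutation class \cite{BFZ}.

A \emph{positive braid word} is a word of type $A_r$ in which each of $\s_1,\dots,\s_r$ appears. We write $\widehat\beta$ for its closure, a link in $S^3$. Put $d_r=\s_r\cdots\s_1$ and
\[
\beta_\mu=d_{\mu_1}\,d_{\mu_1}d_{\mu_2}\cdots d_{\mu_s},\qquad \mu=(\mu_1,\dots,\mu_s).
\]
Then $Q(\beta_\mu)=Q_\mu$. The links $\widehat\beta_\mu$ are Lorenz links \cite{BK}, and $Gr_{k,n}$ gives the torus link $T(k,n-k)$.

\subsection{The main results}

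\begin{theorem}\label{thm:link}
Let $\beta$ and $\beta'$ be positive braid words. Suppose that either $\beta'=\beta_\mu$ for some $\mu$, or $\beta'$ is a word in $\s_1,\dots,\s_r$ beginning with $d_r^3$. If $Q(\beta)\sim Q(\beta')$, then $\widehat\beta$ and $\widehat{\beta'}$ are isotopic.
\end{theorem}

The full twist is $d_r^{r+1}$, and words in $\s_1$ alone are covered by the first case. So Theorem \ref{thm:link} applies whenever $\beta'$ contains a full twist. Some hypothesis on $\beta'$ is needed: the words $\s_1^2\s_2^3\s_3^2$ and $\s_1^3\s_2^2\s_3^2$ have the same quiver and different closures.

\begin{theorem}\label{thm:acyclic}
Every acyclic quiver occurs in the quiver of $Gr_{4,n}$ for some $n$.
\end{theorem}

Let $Q_{D_4}$ be the quiver with vertices $p,q,a_i,b_i$ and arrows
\[
q\to p,\qquad p\to a_i,\qquad a_i\to q,\qquad q\to b_i,\qquad b_i\to a_i\qquad(i=1,2,3).
\]
It is the brick quiver of the reduced word $(\s_0\s_1\s_2\s_3)^3$ for the longest element in type $D_4$, where $0$ is the central node. Thus it gives the cluster type of the big open Richardson variety in that flag variety, known as $E_6^{(1,1)}$.

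\begin{theorem}\label{thm:D4}
The quiver $Q_{D_4}$ does not occur in $Q(\beta)$ for any positive braid word $\beta$. In particular it occurs in no Grassmannian and in no Schubert variety of a Grassmannian.
\end{theorem}

Since $Q_{D_4}$ has a green-to-red sequence \cite{GLS}, the criterion of \cite{Muller} does not detect this.

Our strategy for Theorems \ref{thm:link} and \ref{thm:D4} is the following. By work of Casals and Gao \cite{CG}, every quiver in the class of $Q(\beta)$ is the intersection quiver of a family of curves on a surface, in which the chordless oriented cycles bound disks. We show that for the quiver $Q(\beta')$ there is essentially one such family, and that for $Q_{D_4}$ there is none.

\begin{remark}
Baader, Lewark and Liechti \cite{BLL} recover the link of a positive braid from its graph of bricks together with a planar embedding. In Theorem \ref{thm:link} we are given only an abstract quiver up to mutation. Invariants of Alexander type, such as those of \cite{FN}, correspond to data from the Seifert form. That form separates irreducible singularities, but not all reducible ones \cite{DBM}. The idea of simulating a quiver by a circuit of subdivided arrows, used for Theorem \ref{thm:acyclic}, comes from \cite{FIL}.
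\end{remark}

\begin{remark}
We do not answer Question \ref{q} completely. We do not prove the converse of Theorem \ref{thm:link}, and we obtain the stated direction of the conjecture of \cite{FPST} only under the hypotheses of Corollary \ref{cor:sing}. We do not characterize the quivers which occur in Grassmannians, and we do not know whether Theorem \ref{thm:acyclic} holds for $Gr_{3,n}$.
\end{remark}

\subsection{Outline of the paper}

In Section \ref{sec:background} we give background on curve configurations and weaves. In Section \ref{sec:rigid} we prove the uniqueness of the curves realizing $Q(\beta')$, and in Section \ref{sec:proofs} we prove Theorems \ref{thm:link} and \ref{thm:D4}. Section \ref{sec:acyclic} contains the proof of Theorem \ref{thm:acyclic}, and Section \ref{sec:apps} gives applications.

\section{Background on curve configurations and weaves}\label{sec:background}

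\subsection{Background on curve configurations}

Let $S$ be a compact connected oriented surface with nonempty boundary.

\begin{definition}
A \emph{configuration} on $S$ is a finite family of oriented simple closed curves which cross transversally, have no triple points, and are linearly independent in $H_1(S)$. It is \emph{complete} if the curves form a basis of $H_1(S)$. Its \emph{quiver} has the curves as vertices and an arrow $u\to v$ for each positive crossing of $u$ with $v$. When $u$ and $v$ cross exactly once, we call the crossing $P_{uv}$.

A \emph{polygon} is an embedded disk with convex corners at crossings, whose sides are arcs of the curves and are oriented coherently around the disk. Its corners form an oriented cycle in the quiver. The \emph{potential} of the configuration is the signed sum of these cycles.
\end{definition}

At any crossing, only two of the four quadrants can be the corner of a polygon, and they are opposite each other. The quadrant at one corner determines the directions of all the sides. A \emph{triple point move} pushes a curve across a crossing of two others. It replaces a small triangle by one lying in the opposite quadrants, and preserves the quiver and all other polygons.

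Let $W$ be the $4$-manifold obtained from the cotangent disk bundle of $S$ by attaching Weinstein $2$-handles along the positive conormal lifts of the curves. The \emph{link of the configuration} is the pair $(\partial W,\partial S)$. A triple point move is an isotopy of the attaching circles, so it preserves the link. So does reversing all the curves, by the fiberwise map $-1$.

\begin{theorem}[\cite{CG,STW}; see also \cite{Casals}]\label{thm:CG}
Let $\beta$ be a positive braid word.
\begin{enumerate}
\item There is a complete configuration $\C(\beta)$ with quiver $Q(\beta)$ and link $(S^3,\widehat\beta)$. The crossings on each curve follow the cyclic order of the arrows at the corresponding vertex of the planar quiver $Q(\beta)$. Each bounded face of $Q(\beta)$ is the cycle of a polygon which meets no other curve.
\item If $Q\sim Q(\beta)$, there is a complete configuration with quiver $Q$ and link $(S^3,\widehat\beta)$ whose potential is nondegenerate.
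\end{enumerate}
\end{theorem}

Here $\C(\beta)$ consists of the face cycles on the conjugate surface of the plabic fence of $\beta$. Casals and Gao prove that its potential is rigid. They also prove that a mutation of the quiver with potential is realized by a mutation of curves, followed by triple point moves and removals of oriented bigons. Mutation of curves changes the skeleton but not the pair $(W,\partial S)$ \cite{STW}, and the other two moves are isotopies of the attaching circles.

A \emph{chordless cycle} of a quiver is a full subquiver which is an oriented cycle with single arrows. Every chordless cycle appears in every nondegenerate potential \cite{GLFS}. Call a configuration \emph{filled} if each chordless cycle is the cycle of a polygon. The configurations in Theorem \ref{thm:CG} are therefore filled. This property passes to subfamilies and is preserved by triple point moves.

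\begin{lemma}\label{lem:parity}
A chordless cycle is the cycle of at most one polygon. Any other curve which meets this polygon crosses its boundary a positive even number of times.
\end{lemma}

\begin{proof}
Two different polygons would use complementary arcs of each curve in the cycle. The sum of these curves would then vanish in homology. The second claim holds because no curve is contained in a disk.
\end{proof}

We also use two standard facts about families of pairwise non-isotopic simple closed curves, any two of which are in minimal position. A further curve can be isotoped into minimal position with all of them \cite{FM}. Two such families with the same isotopy classes differ by triple point moves and an ambient isotopy \cite{HS}.

\subsection{Background on weaves}

We work in type $A_3$ and put $\Delta=\s_1\s_2\s_1\s_3\s_2\s_1$. A \emph{Demazure weave} is a sequence of words ending in a reduced word for $w_0$, in which each step is a commutation, a braid move, or a \emph{pinch} $\s_i\s_i\to\s_i$.

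Each pinch gives birth to a \emph{cycle}, which assigns a weight to every letter of every word. The weights are zero before the pinch. Just after it, the new letter has weight $1$ and the others have weight $0$. From then on, weights follow their letters under commutations and change by
\begin{gather*}
(a,b)\mapsto\min(a,b)\quad\text{at a pinch},\\
(a,b,c)\mapsto(b+c-m,\ m,\ a+b-m),\quad m=\min(a,c),\quad\text{at a braid move}.
\end{gather*}
For $x,y\in\mathbb Z^3$, let $[x,y]$ be the determinant with rows $(1,1,1)$, $x$, $y$. The \emph{intersection number} of two cycles is a sum of local terms. A pinch contributes $[x,y]$, where $x$ and $y$ list the weights of the two cycles on the left, new and right letters. A braid move contributes $\frac12([x,y]-[x',y'])$, where $x,y$ are the weights before the move and $x',y'$ those after it.

\begin{theorem}[\cite{CGGLSS}]\label{thm:weave}
Take a Demazure weave starting at $\Delta\beta$. Form the quiver whose vertices are the cycles that vanish on the last word, with arrows given by the intersection numbers. Up to reversing all arrows, it is mutation equivalent to $Q(\beta)$.
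\end{theorem}

\section{Uniqueness of curve configurations}\label{sec:rigid}

A configuration with quiver $Q(\beta)$ is in \emph{standard position} if two conditions hold. First, the crossings on each curve have the same cyclic order as in $\C(\beta)$. Second, the polygon of each face occupies the same quadrants as in $\C(\beta)$ and meets no other curve. The goal of this section is to prove the following.

\begin{proposition}\label{prop:standard}
Let $\beta'$ be as in Theorem \ref{thm:link}. Every filled configuration with quiver $Q(\beta')$ can be put in standard position by triple point moves, after possibly reversing all the curves.
\end{proposition}

Any two curves in such a configuration cross at most once. So by Lemma \ref{lem:parity}, a curve which meets a polygon is adjacent in the quiver to at least two vertices of its cycle. We use this repeatedly.

\subsection{Young diagrams}

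\begin{lemma}\label{lem:young}
Proposition \ref{prop:standard} holds for $\beta'=\beta_\mu$.
\end{lemma}

\begin{proof}
The quiver $Q_\mu$ is a full subquiver of the triangular lattice, and its faces are triangles. Write $D_f$ for the polygon of a triangle $f$. Call two triangles adjacent if they share an arrow.

The only other curves which can meet $D_f$ are the third vertices of triangles $f'$ adjacent to $f$. Such a curve cuts off a corner of $D_f$, and by Lemma \ref{lem:parity} this corner is $D_{f'}$. Conversely, suppose adjacent triangles occupy the same quadrant at their common corner. Then the third curve of one meets the polygon of the other, so one polygon contains the other.

We claim that if $D_f$ lies in the polygon of one adjacent triangle, then it lies in the polygon of each of them. Let $f=\{u,v,x\}$ and $f'=\{u,v,w\}$ with $D_f\subset D_{f'}$. By symmetry it suffices to treat $f''=\{u,x,z\}$.

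The vertices $w,v,x,z$ are consecutive among the six lattice neighbors of $u$. Hence $z$ is adjacent to neither $v$ nor $w$, and $w$ is not adjacent to $x$. So $z$ misses $D_{f'}$ and $w$ misses $D_{f''}$. The side of $D_{f''}$ on $u$ starts at $P_{ux}$, which lies inside the side of $D_{f'}$ from $P_{uv}$ to $P_{uw}$. It must leave that side in order to reach $P_{uz}$, and it cannot leave through $P_{uw}$. It therefore contains $P_{uv}$. Thus $v$ cuts $D_f$ off from $D_{f''}$, proving the claim.

For such an $f$, no other curve meets $D_f$, since it would cut off an adjacent triangle inside $D_f$. We may therefore apply a triple point move to $D_f$. Afterwards $f$ lies opposite all its adjacent triangles, and no other triangle has changed quadrants. By repeating this we reach a position in which adjacent triangles always occupy opposite quadrants, and no $D_f$ meets another curve.

Adjacent triangles are also opposite in $\C(\beta_\mu)$, and any two triangles of $Q_\mu$ are joined by a chain of adjacent ones. So after possibly reversing all the curves, every triangle occupies its standard quadrants.

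It remains to check the cyclic orders. A vertex lying in no triangle has at most two arrows, so there is nothing to check. For any other vertex $u$, the triangles containing $u$ form a single fan, and at most one arrow at $u$ lies outside the fan. The sides of these triangles are consecutive arcs of $u$, with the standard directions and with no crossings in their interiors. This determines the cyclic order on $u$.
\end{proof}

\subsection{Adding a letter}

Since $d_r^3=\beta_{(r,r)}$, the following lemma completes the proof of Proposition \ref{prop:standard} by induction.

\begin{lemma}
Suppose that $\beta$ begins with $d_r^3$ and that Proposition \ref{prop:standard} holds for $\beta$. Then it holds for $\beta\s_i$.
\end{lemma}

\begin{proof}
Let $\delta$ be the new brick and $u$ its predecessor. We call the bricks and faces of $Q(\beta)$ \emph{old}. Put the old curves in standard position and isotope $\delta$ into minimal position with them. The result differs from the given configuration by triple point moves, so it is still filled.

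Besides $u$, the brick $\delta$ has at most one neighbor in each adjacent row. Such a neighbor $v$ contains the left end of $\delta$ and ends inside $\delta$. Let $u_1$ be the brick of row $i$ containing the left end of $v$, and let $u_1,\dots,u_m=u$ be consecutive bricks. Then $v$ gives one new face, the chordless cycle
\[
F_v:\quad u_1\to v\to\delta\to u_m\to\cdots\to u_1 .
\]
Because $\beta$ begins with $d_r^3$, the brick $u_1$ starts at or after the second occurrence of $\s_i$. So it has a predecessor $u_0$. Moreover its left end lies in a brick $v'$ of the row of $v$, whose own left end lies in a brick of row $i$. Hence there is an old face $F_0$ containing $v'\to u_1\to v$, and an old face $F_1$ containing $v'\to u_1\to u_0$. On the curve $u_1$, the side of $F_0$ runs from $P_{u_1v}$ to $P_{u_1v'}$, and the side of $F_1$ continues from there to $P_{u_1u_0}$.

\smallskip\noindent\emph{Step 1: we may assume that $\delta$ misses all old polygons.}
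Every face consists of one brick from some row and consecutive bricks from an adjacent row. So an old face contains two neighbors of $\delta$ only if it is the face $F_0$ for a neighbor $v$ with $m=1$. If $\delta$ meets this polygon, it cuts off the corner at $P_{uv}$. No other curve meets this small triangle. A triple point move takes $\delta$ across $P_{uv}$, onto arcs of $u$ and $v$ which are not sides of old faces.

\smallskip\noindent\emph{Step 2: the crossing of $\delta$ with $u$ is in its standard place.}
The old neighbors of $u$ are its predecessor and at most two bricks in each adjacent row. As for $u_1$ above, the old faces at $u$ join these into a single fan. So exactly one arc of $u$ between consecutive old crossings is not a side of an old face. By Step 1, $\delta$ crosses that arc.

\smallskip\noindent\emph{Step 3: each new polygon $F_v$ occupies its standard quadrants.}
Otherwise it occupies the same quadrant as $F_0$ at $P_{u_1v}$. Its side on $u_1$ then runs along the sides of $F_0$ and $F_1$. This side ends at the crossing with $u_2$ if $m>1$, and with $\delta$ if $m=1$. Neither point lies on those two sides, so it passes through $P_{u_1u_0}$. But $u_0$ is adjacent to no vertex of $F_v$ other than $u_1$, contradicting Lemma \ref{lem:parity}.

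\smallskip\noindent\emph{Step 4: the side of $F_v$ on $v$ contains no old crossing in its interior.}
By Step 3, this side leaves $P_{u_1v}$ in the direction opposite to the side of $F_0$. The old neighbors of $v$ other than $u_1$ are its predecessor $v^-$, possibly its successor, and bricks in the row two away from row $i$. Of these, only $v^-$ can be adjacent to a second vertex of $F_v$. If the side passed through $P_{vv^-}$, it would continue along the side of $F_0$ from $P_{vv^-}$ to $P_{u_1v}$ and would end there. This contradicts Step 1.

\smallskip
By Steps 2 and 4, $\delta$ crosses each old curve in its standard place. By Step 3, the sides of $F_v$ on old curves are then the standard arcs, which contain no crossings in their interiors. Another curve could cross the side on $\delta$ at most once, so by Lemma \ref{lem:parity} no other curve meets $F_v$. The curve $\delta$ has at most three crossings. If it has three, their cyclic order is determined by the side of $F_v$ on $\delta$. The configuration is thus in standard position.
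\end{proof}

\section{The proofs of Theorem \ref{thm:link} and Theorem \ref{thm:D4}}\label{sec:proofs}

\subsection{The proof of Theorem \ref{thm:link}}

By Theorem \ref{thm:CG}, there is a complete filled configuration $\C$ on a surface $S$, with quiver $Q(\beta')$ and link $(S^3,\widehat\beta)$. By Proposition \ref{prop:standard}, we may put it in standard position without changing its link.

Let $S_0\subset S$ be the union of a regular neighborhood of the curves with the polygons of the faces. The signs of the crossings and their cyclic orders determine the neighborhood as an oriented surface. The quadrants determine which of its boundary circles are capped by polygons. Hence $S_0$, with its curves, is homeomorphic to the corresponding subsurface for $\C(\beta')$, preserving orientation.

We check that $S$ is $S_0$ with collars attached. Suppose that the connected planar quiver $Q(\beta')$ has $V$ vertices, $E$ arrows and $F$ bounded faces. Then $\chi(S_0)=F-E=1-V$, so $H_1(S_0)$ has rank $V$. Since $\C$ is complete, the map $H_1(S_0)\to H_1(S)$ is a surjection between free groups of rank $V$, hence an isomorphism.

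By injectivity, and because $S$ is not closed, no component of $S\setminus S_0$ is a disk. Since $\chi(S)=\chi(S_0)$, every component is an annulus. By surjectivity, none of these annuli joins two boundary circles of $S_0$. So they are collars.

The same argument applies to $\C(\beta')$. The two configurations are therefore homeomorphic and have the same link. Thus there is an orientation-preserving diffeomorphism of $S^3$ carrying $\widehat\beta$ to $\widehat{\beta'}$, and the links are isotopic. \qed

\subsection{The proof of Theorem \ref{thm:D4}}

Suppose that $Q_{D_4}$ occurs in $Q(\beta)$. Applying Theorem \ref{thm:CG} and passing to a subfamily, we get a filled configuration with quiver $Q_{D_4}$. Consider the curve $q$ and its crossings
\[
P=P_{qp},\qquad A_i=P_{qa_i},\qquad B_i=P_{qb_i}.
\]
The triangle $\{q,a_i,b_i\}$ has a side $J_i\subset q$ joining $A_i$ to $B_i$. The triangle $\{q,p,a_i\}$ has a side $I_i\subset q$ joining $P$ to $A_i$.

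Let $j\neq i$. The curves $a_j$ and $b_j$ miss $a_i$ and $b_i$. By Lemma \ref{lem:parity}, neither $A_j$ nor $B_j$ lies in $J_i$. So $J_1,J_2,J_3$ are disjoint arcs of the circle $q$. Likewise $b_j$ misses $p$ and $a_i$, so $B_j\notin I_i$. In particular $I_i$ cannot run through the whole of $J_j$.

If $P$ lies in none of the arcs $J_j$, then an arc $I_i$ can reach only the first of them in either direction. That accounts for at most two of the points $A_i$. If $P\in J_j$, then for $i\ne j$ the arc $I_i$ must leave $J_j$ through $A_j$, and it can reach only the next arc in that direction. Again at most two of the $A_i$ are reached. This contradicts the existence of $I_1$, $I_2$ and $I_3$. \qed

\section{Obtaining acyclic quivers from weaves}\label{sec:acyclic}

We now prove Theorem \ref{thm:acyclic}. Up to braid moves $\Delta^{2M+1}=\Delta\, d_3^{4M}$, and $Q(d_3^{4M})$ is the quiver of $Gr_{4,4M+4}$. Rotating the rectangle shows that this quiver is isomorphic to its opposite. By Theorem \ref{thm:weave}, it suffices to find the given acyclic quiver in a Demazure weave starting at a large odd power of $\Delta$.

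\subsection{Operations on words}

We will \emph{select} certain cycles and ignore the rest. A letter is \emph{blank} if all selected cycles have weight $0$ on it. An underlined letter has weight $1$ for one selected cycle and weight $0$ for the others, except where two cycles are indicated.

A \emph{reservoir} is a blank power of $\Delta$. Any blank word can be reduced to a reduced word for its Demazure product. In particular a reservoir can be shortened, and it can absorb any adjacent blank word. At the cost of one factor $\Delta$, it can also supply any reduced word at either end. We do this without comment.

We use five operations.

\begin{enumerate}
\item \emph{Creation.} In the middle of a reservoir, pinch $\s_2\s_2\to\us_2$ and select the new cycle. This splits the reservoir in two.

\item \emph{Recoloring.} For $|a-b|=1$, apply $\us_a\s_b\s_a\to\s_b\s_a\us_b$, taking the blank letters from the right. This lets us change the index of an underlined letter at will.

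\item \emph{Forking.} Apply $\s_2\us_1\s_2\to\us_1\s_2\us_1$. Both underlined letters carry the original cycle.

\item \emph{Travel.} Suppose that $\us_1$ carries the cycle $x$ and is followed by a blank $\Delta$. Pinch $\us_1\s_1$ and select the new cycle $x'$. The cycle $x$ has weight $0$ on the new letter, and the pinch contributes $[(1,0,0),(0,1,0)]=1$. So it gives one arrow $x\to x'$. Now move the new letter to the right:
\[
\us_1\s_2\s_1\s_3\s_2\s_1\to\s_2\s_1\us_2\s_3\s_2\s_1\to\s_2\s_1\s_3\s_2\us_3\s_1\to\s_2\s_1\s_3\s_2\s_1\us_3 .
\]
The same works with the indices $1$ and $3$ exchanged. The two blank words left behind by two successive steps have Demazure product $w_0$. Thus a letter $\us_1$ or $\us_3$ can travel through a reservoir $\Delta^{2m}$, keeping its index and leaving $\Delta^m$ behind. This creates an oriented path of selected cycles.

\item \emph{Merging.} Suppose that adjacent letters $\us_1$ and $\us_2$ carry the cycles $y$ and $x$. Apply
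\[
\us_1^{\,y}\,\us_2^{\,x}\,\s_1\s_2\ \to\ \us_2^{\,x}\,\s_1\,\us_2^{\,x,y}\,\s_2\ \to\ \us_2^{\,x}\,\s_1\,\us_2^{\,z},
\]
and select the new cycle $z$. The braid move contributes
\[
\tfrac12\bigl([(1,0,0),(0,1,0)]-[(0,0,1),(1,0,1)]\bigr)=\tfrac12(1-1)=0
\]
to the intersection of $y$ with $x$. The pinch gives arrows $x\to z$ and $y\to z$, and none between $x$ and $y$. Finally, remove the remaining weight of $x$ by pinching its letter with a blank $\s_2$ on its left. We do not select the cycle born there.
\end{enumerate}

Apart from the moves whose contributions we have computed, each move above involves at most one selected cycle. So there are no other arrows between selected cycles. Note also that $\us_3$ can commute past $\us_1$ without creating an arrow.

\subsection{The proof of Theorem \ref{thm:acyclic}}

Let $Q$ be acyclic, with vertices $1,\dots,N$ numbered so that every arrow $i\to j$ has $i<j$. We construct selected cycles $v_1,\dots,v_N$ in turn. After stage $j$, the word will consist of $j$ letters $\us_1$, carrying $v_1,\dots,v_j$ from left to right, with reservoirs between them and at both ends.

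At stage $j$, create a letter $\us_2$ in the last reservoir, and call it the \emph{collector}. Then do the following for each arrow $i\to j$, counted with multiplicity.
\begin{itemize}
\item Fork the letter of $v_i$. The left copy stays in place and the right copy becomes a traveler.
\item While one of the letters of $v_{i+1},\dots,v_{j-1}$ lies ahead, recolor the traveler to $\us_3$, let it travel through the next reservoir, and commute it past that letter.
\item Recolor the traveler to $\us_1$, let it travel up to the collector, and merge the two. The letter of the new cycle $z$ is the new collector.
\end{itemize}
At the end of the stage, let $v_j$ be the cycle carried by the collector, and recolor it to $\us_1$.

After stage $N$, pinch each underlined letter with a blank one and reduce the word to $\Delta$, selecting no further cycles. All selected cycles vanish on the last word. The number of operations depends only on $Q$, and each one at worst halves a reservoir and removes a bounded number of factors. So the reservoirs suffice if $M$ is large.

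Let $\widetilde Q$ be the full subquiver on the selected cycles. Each of its arrows points to a cycle born later, so $\widetilde Q$ is acyclic. By construction, the paths from $v_i$ to $v_j$ which pass through no other $v_l$ are in bijection with the arrows $i\to j$ of $Q$.

In an acyclic quiver, mutating at a vertex and then deleting it replaces each path of length two through that vertex by an arrow. No cancellation takes place, and the result is again acyclic. Doing this at every vertex of $\widetilde Q$ other than $v_1,\dots,v_N$ produces $Q$. Hence $Q$ occurs in $\widetilde Q$, and so in the quiver of $Gr_{4,4M+4}$. \qed

\section{Applications}\label{sec:apps}

\subsection{Schubert varieties and singularities}

The first case of Theorem \ref{thm:link} gives the following.

\begin{corollary}
If $Q_\mu\sim Q_\nu$, then $\widehat\beta_\mu$ and $\widehat\beta_\nu$ are isotopic. So every link invariant is an invariant of the cluster type of an open Schubert or skew Schubert variety. A positive braid word with the cluster type of $Gr_{k,n}$, where $2\le k\le n-2$, closes up to $T(k,n-k)$.
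\end{corollary}

The link of a plane curve singularity determines its topological type, and it is the closure of a positive braid containing a full twist. So the quivers of these braids separate all topological types, including reducible ones with equal Seifert forms.

By \cite{FPST}, a morsification whose divide is \emph{malleable} gives a positive braid word. Its closure is the link of the singularity, and its brick quiver is mutation equivalent to the quiver of the morsification, up to reversing all arrows. Reading a word backwards reverses all arrows and the orientation of the closure. We therefore obtain the following case of their conjecture.

\begin{corollary}\label{cor:sing}
Consider two real morsifications with malleable divides, and suppose that one of the two associated braids contains a full twist. If their quivers are mutation equivalent, then the two singularities have the same complex topological type.
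\end{corollary}

\subsection{Cluster algebras inside Grassmannians}

Freezing all variables of a seed outside a full subquiver gives a cluster algebra of that type. Thus Theorem \ref{thm:acyclic} has the following consequence.

\begin{corollary}
Every skew-symmetric acyclic cluster type is obtained from some $Gr_{4,n}$ by freezing cluster variables. In particular, every $F$-polynomial of an acyclic quiver is the $F$-polynomial of a cluster variable of $Gr_{4,n}$ with respect to a suitable seed.
\end{corollary}

The flag varieties of other Lie types behave differently.

\begin{corollary}
Let $G$ be a simple group of simply-laced type. The quiver of the big open Richardson variety in $G/B$ occurs in a Grassmannian if and only if $G$ has type $A$.
\end{corollary}

\begin{proof}
This quiver is the brick quiver of a reduced word for $w_0$ \cite{BFZ,GLS}. In type $A_r$, the word $d_rd_{r-1}\cdots d_1$ gives $Q_\mu$ for a staircase $\mu$, which is a full subquiver of the quiver of a rectangle. Every other simply-laced diagram contains $D_4$, so $w_0$ has a reduced word beginning with $(\s_0\s_1\s_2\s_3)^3$. Its brick quiver contains $Q_{D_4}$ as a full subquiver, and Theorem \ref{thm:D4} applies.
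\end{proof}

\end{document}
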